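# A short construction of the expansive model for geodesic flows on surfaces without conjugate points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gelfert and Ruggiero proved that the geodesic flow of a closed surface of genus greater than one, without conjugate points and with continuous Green bundles, has a time-preserving factor on a compact 3-manifold that is expansive, is topologically mixing and has a local product structure. We give a short proof by writing the factor down explicitly, as a time change of a hyperbolic geodesic flow. The proof uses only the Morse lemma and textbook geometry. It needs no hypothesis on the Green bundles, and it shows that the 3-manifold is homeomorphic to the unit tangent bundle.

## 1. Introduction

### Definitions

Let $\psi$ be a continuous flow on a compact metric space $(X,D)$. Put
$$W^{ss}(x)=\{y: D(\psi_tx,\psi_ty)\to0\text{ as }t\to+\infty\},$$
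$$W^{ss}_\varepsilon(x)=\{y\in W^{ss}(x): D(\psi_tx,\psi_ty)\le\varepsilon\text{ for all }t\ge0\}.$$
Define $W^{uu}$ and $W^{uu}_\varepsilon$ by reversing time. The following properties do not depend on the choice of metric.

- The flow is *expansive* if for every $\varepsilon>0$ there is $\delta>0$ with the following property. If $\rho:\mathbb R\to\mathbb R$ is continuous, $\rho(0)=0$, and $D(\psi_tx,\psi_{\rho(t)}y)\le\delta$ for all $t$, then $y=\psi_sx$ for some $|s|\le\varepsilon$.
- It has a *local product structure* if for every small $\varepsilon>0$ there is $\delta>0$ such that, whenever $D(x,y)\le\delta$, there is a unique $\tau\in[-\varepsilon,\varepsilon]$ with $W^{ss}_\varepsilon(\psi_\tau x)\cap W^{uu}_\varepsilon(y)\neq\emptyset$.
- It is *topologically mixing* if for all nonempty open $U,U'$ we have $\psi_tU\cap U'\ne\emptyset$ for all large $t$.

The arXiv version of [GR2] words the second definition with larger sets, in which convergence to $0$ is not required. Nonemptiness for our sets implies nonemptiness for those. Uniqueness of $\tau$ has to be read for the strong sets, as in [Ma], because for the larger sets it fails in every flow when $x=y$.

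### Previous results

Let $(M,g)$ be a closed surface of genus greater than one without conjugate points, and let $\phi$ be its geodesic flow on the unit tangent bundle $SM$. Write $v\sim w$ if $v$ and $w$ have lifts to the universal cover that lie on the same stable horocycle and generate bi-asymptotic geodesics.

Gelfert and Ruggiero proved that $SM/{\sim}$ is a compact topological 3-manifold, and that the induced flow has the three properties above, in two cases. The first is that of no focal points [GR1]. The second, more general, is that of continuous Green bundles. This is the main theorem of [GR2].

Mamani [Ma] obtained the three dynamical properties without the Green bundle hypothesis. He showed that the quotient is a compact metric space of dimension at least two, and left open whether it is a manifold. Mamani and Ruggiero [MR] treat visibility manifolds of any dimension. They obtain a manifold when the Green bundles are continuous and there is a hyperbolic closed geodesic.

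All these proofs form the quotient first and then study its topology through specially constructed saturated neighbourhoods. The proof in [GR2] also uses integrability of the Green bundles, a uniqueness theorem for invariant foliations, a hyperbolic closed geodesic, minimality of the horocycle foliations, and smoothability of topological 3-manifolds.

### The result

**Theorem.** *Let $(M,g)$ be a closed connected $C^\infty$ surface of negative Euler characteristic without conjugate points. Let $g_0$ be a metric of curvature $-1$ on $M$, and let $X$ be its unit tangent bundle. There are a continuous time change $\psi$ of the geodesic flow of $g_0$ and a continuous surjection $\chi:SM\to X$ such that:*

1. *$\chi\circ\phi_t=\psi_t\circ\chi$ for all $t$, and the fibres of $\chi$ are the classes of $\sim$;*
2. *$\psi$ is expansive;*
3. *$\psi$ has a local product structure;*
4. *$\psi$ is topologically mixing.*

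Since $X$ is a closed 3-manifold, this contains the main theorem of [GR2], with the same factor.

The main novelty is the proof, which uses none of the tools listed above. The space $X$ is a manifold from the start, and the product structure is given by a formula. The statement is also stronger: $SM/{\sim}$ is always homeomorphic to $SM$. This answers the question left open in [Ma], and I have not found it in the literature.

### Inputs and credit

Besides elementary Riemannian and hyperbolic geometry, we quote two classical facts:

- the Morse lemma, stated in §2;
- the density of periodic orbits for the geodesic flow of a closed hyperbolic surface [KH, §5.4].

The material of §2 is classical [Mo, Gre, Eb], and we include proofs for completeness. The coordinates of §3 are Hopf's; Climenhaga, Knieper and War [CKW] use them for surfaces without conjugate points. Averaging along orbits to obtain a monotone parameter is a device from the orbit equivalences of Gromov [Gro] and Ghys [Gh]. For turning a Hölder boundary cocycle into a time change, see Sambarino [Sa]; for related work on continuous time changes, see [CMR]. Section 6 adapts the classical argument of Bowen [Bo] and Plante [Pl] for hyperbolic flows.

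## 2. Busemann functions

Identify the universal cover of $(M,g_0)$ with the Poincaré disc $\mathbb D$. Let $o$ be its centre and $\Gamma$ the deck group. Let $\partial^2$ be the set of ordered pairs of distinct points of $\partial\mathbb D$. The lifts of $g$ and $g_0$ give distances $d$ and $d_0$ with
$$L^{-1}d_0\le d\le Ld_0$$
for some $L\ge1$. Since $g$ has no conjugate points, each map $\exp_p:T_p\mathbb D\to\mathbb D$ of $g$ is a diffeomorphism, and all $g$-geodesics in $\mathbb D$ are minimizing.

We write $S\mathbb D$ for the $g$-unit tangent bundle and $c_v$ for the $g$-geodesic of $v\in S\mathbb D$. We write $\tilde X$ for the $g_0$-unit tangent bundle and $\phi^0$ for its geodesic flow. For $x\in\tilde X$, let $\sigma_x$ be its hyperbolic geodesic and $x^\pm=\sigma_x(\pm\infty)$.

**Morse lemma** ([Mo]; [BH, Theorem III.H.1.7]). *There is $R>0$ such that the $g$-segment and the hyperbolic segment joining any two points of $\mathbb D$ are at Hausdorff distance at most $R$, for both $d$ and $d_0$.*

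We need two standard consequences.

**(M1)** *As $t\to\pm\infty$, $c_v(t)$ converges in $\overline{\mathbb D}$, locally uniformly in $v$, to distinct points $v^\pm\in\partial\mathbb D$. The Morse bound also holds for rays and lines.*

Indeed, for $t'\ge t>0$ the hyperbolic segment from $c_v(0)$ to $c_v(t')$ passes within $R$ of $c_v(t)$. So $c_v(t)$ and $c_v(t')$ subtend a hyperbolic angle $O(e^{-t/L})$ at $c_v(0)$, which gives the convergence. The two limits differ because the hyperbolic segment from $c_v(-t)$ to $c_v(t)$ passes within $R$ of $c_v(0)$. The Morse bound passes to the limit.

**(M2)** *For each $x\in\tilde X$ there is $v\in S\mathbb D$ with $v^\pm=x^\pm$ and $d(c_v(0),\sigma_x(0))\le R$.*

Indeed, the $g$-segment from $\sigma_x(-n)$ to $\sigma_x(n)$ has a unit tangent vector based within $R$ of $\sigma_x(0)$. Take a limit point of these vectors and apply (M1).

**Lemma 1** (Green). *Distinct $g$-rays from a point $p$ have distinct endpoints.*

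*Proof.* Suppose two of them end at $\xi$. Together with $\xi$ they form a Jordan curve that meets $\partial\mathbb D$ only at $\xi$. Its interior is a sector $\{c_v(t):v\in I,\ t>0\}$, where $I$ is an open arc of unit vectors at $p$. All rays in this sector end at $\xi$, so they lie within $R$ of a single hyperbolic ray. The part of the sector with $t\le n$ therefore has area
$$\int_I\int_0^n j_v(t)\,dt\,dv=O(n).$$
Here $j_v$ solves the Jacobi equation $j''+Kj=0$ along $c_v$, with $j_v(0)=0$ and $j_v'(0)=1$.

Let $k_v$ be the solution with $k_v(-1)=0$ and $k_v(0)=1$. As there are no conjugate points, $k_v$ exists and both solutions are positive for $t>0$. The Wronskian is constant, so $(k_v/j_v)'=-j_v^{-2}$. Hence
$$C_v:=\int_1^\infty j_v^{-2}\,dt\le k_v(1)/j_v(1)<\infty.$$
By Jensen's inequality, the mean of $j_v$ on $[1,n]$ is at least $\sqrt{(n-1)/C_v}$, which tends to infinity. By Fatou's lemma, this contradicts the area bound. ∎

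**Lemma 2.** *For $\xi\in\partial\mathbb D$ and $p,q\in\mathbb D$, the limit*
$$B_\xi(p,q)=\lim_{z\to\xi}\big(d(p,z)-d(q,z)\big)$$
*exists and is continuous in $(\xi,p,q)$.*

*Proof.* Suppose $p_n\to p$, $z_n\to\xi$ in $\overline{\mathbb D}$, and the unit vector $v_n$ at $p_n$ points at $z_n$. By (M1), every limit point $v$ of $(v_n)$ has $v^+=\xi$. Together with Lemma 1, this shows that for each $z\in\overline{\mathbb D}\setminus\{p\}$ there is exactly one unit vector $V(p,z)$ at $p$ pointing at $z$, and that $V$ is continuous.

For $z\in\mathbb D$, the gradient of $d(\cdot,z)$ is $-V(\cdot,z)$. Let $\beta(r)=(1-r)p+rq$ for $r\in[0,1]$. If $z$ is not on $\beta$, then
$$d(p,z)-d(q,z)=\int_0^1 g\big(V(\beta(r),z),\dot\beta(r)\big)\,dr.$$
The right side extends continuously to $z\in\partial\mathbb D$, jointly in $(z,p,q)$. ∎

Put $b_\xi(p)=B_\xi(o,p)$; this function increases towards $\xi$. The definition gives at once
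$$
\begin{gathered}
B_\xi(p,q)=b_\xi(q)-b_\xi(p),\qquad |B_\xi(p,q)|\le d(p,q),\\
B_{v^+}(c_v(0),c_v(t))=t,\qquad B_{\gamma\xi}(\gamma p,\gamma q)=B_\xi(p,q)\quad(\gamma\in\Gamma).
\end{gathered}\tag{1}
$$

**Lemma 3.** *The symmetric function $G(\xi,\eta)=\sup_p\,(b_\xi(p)+b_\eta(p))$ is finite and continuous on $\partial^2$, and it tends to $+\infty$ as $\eta\to\xi$. For every $v\in S\mathbb D$,*
$$G(v^-,v^+)=b_{v^-}(c_v(0))+b_{v^+}(c_v(0)).\tag{2}$$

*Proof.* We have $d(p,c_v(-t))+d(p,c_v(t))\ge2t$ for $t>0$, with equality at $p=c_v(0)$. Letting $t\to\infty$ shows that $b_{v^-}+b_{v^+}$ is maximal at $c_v(0)$. This is (2).

By (M2), as $(\xi,\eta)$ ranges over a compact subset of $\partial^2$, the supremum is attained in a fixed compact subset of $\mathbb D$. So $G$ is finite and continuous. Finally, $\liminf_{\eta\to\xi}G(\xi,\eta)\ge2b_\xi(p)$ for every $p$, and $b_\xi$ is unbounded above by (1). ∎

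## 3. The model

Let $T=4LR$, and define a continuous function on $\tilde X$ by
$$h(x)=\frac1T\int_0^T b_{x^+}(\sigma_x(r))\,dr .$$
Thus $h$ is a Busemann function of $g$ averaged along a geodesic of $g_0$. We shall use it as the time parameter.

**Lemma 4.** *For all $x\in\tilde X$ and $r\in\mathbb R$,*
$$\frac1{2L}\le\frac{d}{dr}h(\phi^0_rx)\le L.$$

*Proof.* It suffices to take $r=0$. The derivative there is $B_{x^+}(p,q)/T$, where $p=\sigma_x(0)$ and $q=\sigma_x(T)$. The upper bound follows from (1).

For $z=\sigma_x(n)$ with $n>T$, the $g$-segment from $p$ to $z$ passes within $R$ of $q$. Hence
$$d(p,z)-d(q,z)\ge d(p,q)-2R\ge \frac TL-2R=\frac T{2L}.$$
Let $n\to\infty$. ∎

The map $x\mapsto(x^-,x^+)$ is a trivial bundle over $\partial^2$ whose fibres are the orbits of $\phi^0$. By Lemma 4, $h$ maps each fibre onto $\mathbb R$ by a bi-Lipschitz bijection, with uniform constants. Therefore
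$$x\mapsto(x^-,x^+,h(x))$$
is a homeomorphism from $\tilde X$ onto $\partial^2\times\mathbb R$. **From now on we write points of $\tilde X$ in these coordinates.**

Define a flow $\psi$ on $\tilde X$, a map $\chi:S\mathbb D\to\tilde X$, and an involution $J$ of $\tilde X$ by
$$
\begin{aligned}
\psi_t(\xi,\eta,s)&=(\xi,\eta,s+t),\\
\chi(v)&=\big(v^-,v^+,b_{v^+}(c_v(0))\big),\\
J(\xi,\eta,s)&=\big(\eta,\xi,G(\xi,\eta)-s\big).
\end{aligned}
$$
All three are continuous, and $J\psi_t=\psi_{-t}J$. By Lemma 4, $\psi$ is a time change of $\phi^0$:
$$\psi_tx=\phi^0_rx,\quad\text{where $r$ has the sign of $t$ and }\ |t|/L\le|r|\le2L|t|.\tag{3}$$

**Proof of part 1.** By (1) and (2),
$$\chi(\phi_tv)=\psi_t\chi(v),\qquad \chi(-v)=J\chi(v).\tag{4}$$
By (M2) the image of $\chi$ meets every orbit, so $\chi$ is onto.

The point $\chi(v)$ is the unique $x\in\tilde X$ satisfying
$$x^\pm=v^\pm\qquad\text{and}\qquad\int_0^TB_{v^+}(c_v(0),\sigma_x(r))\,dr=0.$$
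These conditions are $\Gamma$-invariant, so $\chi$ commutes with $\Gamma$. Since $\chi$ is onto, (4) shows that $\psi_t$ and $J$ also commute with $\Gamma$. Thus $\psi$ descends to $X=\tilde X/\Gamma$, and $\chi$ descends to a continuous surjection $SM\to X$ with $\chi\phi_t=\psi_t\chi$.

In the cover, $\chi(v)=\chi(w)$ means that $v^\pm=w^\pm$ and $B_{v^+}(c_v(0),c_w(0))=0$. By (M1), the first condition says that the two geodesics are bi-asymptotic. The second then says that $v$ and $w$ lie on the same stable horocycle. So the fibres of $\chi$ in $SM$ are the classes of $\sim$. ∎

The induced map $SM/{\sim}\to X$ is a continuous bijection from a compact space to a Hausdorff space, so it is a homeomorphism. Rescaling vectors identifies $X$ with $SM$.

## 4. Expansiveness

Give $\tilde X$ the $\Gamma$-invariant metric
$$D(x,y)=\max_{0\le r\le1}d_0(\sigma_x(r),\sigma_y(r)),$$
and give $X$ the quotient metric, also written $D$.

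If $x^+=y^+$, then $d_0(\sigma_x(r),\sigma_y(r))$ is nonincreasing in $r$. Together with (1), this gives
$$D(x,y)=d_0(\sigma_x(0),\sigma_y(0))\quad\text{and}\quad|h(x)-h(y)|\le L\,D(x,y)\qquad\text{if }x^+=y^+.\tag{5}$$

Fix $\varepsilon_0\in(0,1)$ such that distinct lifts of any point of $X$ are more than $3\varepsilon_0$ apart. Continuity gives the following *lifting property*. If two paths in $X$ stay $\varepsilon_0$-close, then lifts that start $\varepsilon_0$-close remain at the same distance from each other as the paths themselves.

**Proof of part 2.** Given $\varepsilon>0$, let $\delta=\min(\varepsilon_0,\varepsilon/L)$. Suppose $D(\psi_tx,\psi_{\rho(t)}y)\le\delta$ for all $t$, with $\rho$ continuous and $\rho(0)=0$. By the lifting property, the same holds for suitable lifts $x,y\in\tilde X$.

The hyperbolic line $\sigma_x$ then lies in a bounded neighbourhood of $\sigma_y$, so the two lines have the same image. Oppositely oriented vectors on one line are at $D$-distance at least $1$, so the orientations agree. Hence $y=\psi_sx$ for some $s$. By (5), $|s|=|h(y)-h(x)|\le L\delta\le\varepsilon$. ∎

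## 5. Local product structure

Define the *stable leaf* and the *unstable leaf* of $x=(\xi,\eta,s)\in\tilde X$ by
$$
\begin{aligned}
F^s(x)&=\{(\zeta,\eta,s):\zeta\ne\eta\},\\
F^u(x)&=JF^s(Jx)=\{(\xi,\zeta,\ s+G(\xi,\zeta)-G(\xi,\eta)):\zeta\ne\xi\}.
\end{aligned}
$$
Each family partitions $\tilde X$ and is preserved by $\psi$.

**Lemma 5.** *The following hold in $\tilde X$.*

*(a) $y\in F^s(x)$ if and only if $D(\psi_tx,\psi_ty)\to0$ as $t\to+\infty$.*

*(b) For each $\varepsilon>0$ there is $\alpha>0$ such that, if $y\in F^s(x)$ and $D(x,y)\le\alpha$, then $D(\psi_tx,\psi_ty)\le\varepsilon$ for all $t\ge0$.*

*The same statements hold for $F^u$ with time reversed. In particular, $\Gamma$ permutes the leaves of each family.*

*Proof.* Let $y\in F^s(x)$ and $t\ge0$. Use the upper half-plane model, with $x^+=\infty$ and $x$ based at $i$. Then $\sigma_x$ and $\sigma_y$ are vertical lines, at Euclidean distance $a\le\sinh D(x,y)$ from each other.

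By (3), $\psi_tx$ is based at height at least $e^{t/L}$. Let $y'$ be the vector on the orbit of $y$ based at that same height. By (5),
$$D(\psi_tx,y')\le ae^{-t/L},\qquad |h(y')-h(\psi_ty)|=|h(y')-h(\psi_tx)|\le Lae^{-t/L}.$$
As $y'$ and $\psi_ty$ lie on one orbit, (3) gives $D(y',\psi_ty)\le2L^2ae^{-t/L}$. Hence
$$D(\psi_tx,\psi_ty)\le(1+2L^2)\,e^{-t/L}\sinh D(x,y).$$
This proves (b) and one direction of (a).

Conversely, suppose $D(\psi_tx,\psi_ty)\to0$. Then $x^+=y^+$. By (5), the constant $h(x)-h(y)=h(\psi_tx)-h(\psi_ty)$ tends to $0$, so $y\in F^s(x)$.

The involution $J$ commutes with the cocompact isometry group $\Gamma$, so it is uniformly continuous. It reverses time and exchanges the two families of leaves. This gives the statements for $F^u$. ∎

Let $x=(\xi,\eta,s)$ and $y=(\xi',\eta',s')$, with $\xi'\ne\eta$. The formulas for the leaves show that $F^s(\psi_\tau x)$ meets $F^u(y)$ for exactly one $\tau$, and then in exactly one point $z$:
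$$\tau(x,y)=s'-s+G(\xi',\eta)-G(\xi',\eta'),\qquad z(x,y)=\big(\xi',\eta,s+\tau(x,y)\big).\tag{6}$$
Both maps are continuous on the open set $\{y^-\ne x^+\}$, which contains the diagonal. Moreover, $\tau(x,x)=0$ and $z(x,x)=x$.

**Proof of part 3.** Let $0<\varepsilon\le\varepsilon_0/(5L)$, and take $\alpha$ from Lemma 5(b), valid for both families of leaves.

*Existence.* Any $\bar x,\bar y\in X$ have lifts $x,y$ with $D(x,y)=D(\bar x,\bar y)$ and with $x$ in a fixed compact set. By continuity and compactness, there is $\delta\in(0,\varepsilon]$ such that, when $D(x,y)\le\delta$, the quantities (6) are defined and satisfy
$$|\tau|\le\varepsilon,\qquad D(z,\psi_\tau x)\le\alpha,\qquad D(z,y)\le\alpha.$$
By Lemma 5, $z$ projects to a point of $W^{ss}_\varepsilon(\psi_\tau\bar x)\cap W^{uu}_\varepsilon(\bar y)$.

*Uniqueness.* Suppose $|\tau'|\le\varepsilon$ and some point lies in $W^{ss}_\varepsilon(\psi_{\tau'}\bar x)\cap W^{uu}_\varepsilon(\bar y)$. It has a lift $z'$ within $\varepsilon$ of $\psi_{\tau'}x$, and a lift $z''$ within $\varepsilon$ of $y$. By (3),
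$$D(z',z'')\le2\varepsilon+2L\varepsilon+\delta\le\varepsilon_0,$$
so $z'=z''$. The lifting property and Lemma 5(a) give $z'\in F^s(\psi_{\tau'}x)\cap F^u(y)$. Hence $\tau'=\tau$ and $z'=z$. ∎

## 6. Mixing

Call a point of $\tilde X$ *periodic* if its image in $X$ is periodic. The flows $\psi$ and $\phi^0$ have the same orbits, so periodic points are dense.

**Lemma 6.** *If $x_0\in\tilde X$ is periodic, then $\Gamma F^s(x_0)$ is dense in $\tilde X$.*

*Proof.* Let $\ell$ be the period of $x_0$, and let $A$ be the closure of $\Gamma F^s(x_0)$. Then $A$ is invariant under $\Gamma$ and under $\psi_{\pm\ell}$.

*Step 1: $A$ is a union of stable leaves.* This is true of $\Gamma F^s(x_0)$. It passes to the closure: if $(\xi_n,\eta_n,s_n)\to(\xi,\eta,s)$ and $\zeta\ne\eta$, then $(\zeta,\eta_n,s_n)\to(\zeta,\eta,s)$.

*Step 2: $A$ is a union of unstable leaves.* Let $x\in A$ and $y\in F^u(x)$.

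Suppose first that $y$ is periodic. The map $\psi_{-\ell}$ acts on its closed orbit in $X$ as a rotation. So there are integers $n_k\to\infty$ and elements $\gamma_k\in\Gamma$ with $\gamma_k\psi_{-n_k\ell}\,y\to y$. By Lemma 5(a), the points $\gamma_k\psi_{-n_k\ell}\,x\in A$ also tend to $y$. Thus $y\in A$.

In general, take periodic points $y_n\to y$. Then $\tau_n=\tau(x,y_n)$ tends to $\tau(x,y)=0$. The unstable leaf of the periodic point $\psi_{-\tau_n}y_n$ meets $F^s(x)$, which lies in $A$ by Step 1. By the periodic case, $\psi_{-\tau_n}y_n\in A$. Hence $y\in A$.

*Step 3: $A=\tilde X$.* Fix $x\in A$, and let $y$ be any point with $y^-\ne x^-$. The leaves $F^u(x)$ and $F^u(y)$ consist respectively of the points
$$\big(x^-,\zeta,\,G(x^-,\zeta)+C\big)\qquad\text{and}\qquad\big(y^-,\zeta,\,G(y^-,\zeta)+C'\big),$$
for some constants $C,C'$. As $\zeta$ runs along an open arc from $x^-$ to $y^-$, Lemma 3 shows that the difference of the third coordinates goes continuously from $+\infty$ to $-\infty$. Where it vanishes, the two points lie on one stable leaf. By Steps 1 and 2, $y\in A$. Such points $y$ are dense, so $A=\tilde X$. ∎

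**Proof of part 4.** Let $U,U'\subset X$ be nonempty open sets. Choose a periodic point $y\in U'$, of period $\ell$. Choose an integer $N\ge1$ and $\varepsilon>0$ such that $U'$ contains the $\varepsilon$-neighbourhood of the arc $\psi_{[0,\ell/N]}\,y$.

By Lemmas 5 and 6, there are points
$$x_k\in U\cap W^{ss}(\psi_{k\ell/N}\,y),\qquad k=1,\dots,N.$$
For all sufficiently large $t$ we have $D(\psi_tx_k,\psi_{t+k\ell/N}\,y)<\varepsilon$ for every $k$. For each such $t$, one of the points $\psi_{t+k\ell/N}\,y$ lies on the arc, and for that $k$ we get $\psi_tx_k\in U'$. Hence $\psi_tU\cap U'\ne\emptyset$ for all large $t$. ∎

This completes the proof of the Theorem.
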